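\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{An explicit recursion for crowd motion\\ with hard congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Masson, Perthame and Santambrogio
on the existence of BV solutions to a crowd motion model in which congestion can
only slow agents down. The solution is the limit of an explicit recursion: part
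of the density steps forward along the desired velocity field, and whatever
exceeds the threshold steps back. The BV estimate holds because the flow does not
increase distances, and the differential inequality for the pressure is read off
the recursion. No parabolic theory is used, and no equation is differentiated.
A variant of the recursion also gives the convergence of the stiff viscous
conservation laws from which the model was derived.
\end{abstract}

\noindent\makebox[1in]{\hrulefill}

\section{Introduction}

In a macroscopic model with \textit{hard} congestion, a crowd is a density
$\rho\le 1$ which follows a desired velocity field $U$ as long as the constraint
allows it. Models differ in what happens at saturation. Maury, Roudneff-Chupin
and Santambrogio \cite{MRS} project $U$ onto the admissible velocities, so that
an agent may be pushed by those behind. Masson, Perthame and Santambrogio
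\cite{MPS} instead multiply $U$ by a factor $1-p\in[0,1]$, so that an agent can
only be delayed by those ahead. Their system consists of
\begin{align}
&\p_t\rho+\nabla\cdot(\rho(1-p)U)=0
  &&\text{(continuity equation)},\label{eq:cont}\\
&p(1-\rho)=0,\quad 0\le p\le1,\quad 0\le\rho\le1
  &&\text{(law of state)},\label{eq:state}\\
&-\nabla p\cdot U+[\one_{\{\rho=1\}}-p]\,\nabla\cdot U\le0
  &&\text{(pressure inequality)}.\label{eq:ineq}
\end{align}
The last condition forbids downward jumps of $p$ in the direction of $U$. It is
the weak way of saying that the head of a queue walks freely.

The main result of \cite{MPS}, Theorem 2.11 there, is that this system has a
solution with BV density when the symmetric part of $DU$ is nonpositive. Its
proof, the only one we know of, goes through the limit $k\to+\infty$,
$\eps\to0$ in
\begin{equation}\label{eq:para}
\p_t\rho+\nabla\cdot(F_k(\rho)U)=\eps\Delta\rho,\qquad
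F_k(\rho)=\rho(1-\rho^k),\qquad \rho(0)=\rho^0 .
\end{equation}
Parabolic regularity is used to differentiate \eqref{eq:para}, and a computation
on convex functions of $\nabla\rho$ gives a BV bound. The Aubin--Lions--Simon
lemma then gives compactness. Finally, \eqref{eq:ineq} comes from the equation
for $\rho^n$, by sending first $k$ and then $n$ to infinity.

We replace these steps by one recursion. Let $P$ and $B$ move a density forward
and backward along the flow of $U$ for a time $h$. Starting from $u_0=\rho^0$,
we set
\begin{equation}\label{eq:scheme}
\rho_n=\min(u_n,1),\qquad q_n=\frac{(u_n-1)_+}{h},\qquad
u_{n+1}=(1-h)\rho_n+hP\rho_n+hBq_n .
\end{equation}
Thus a fraction $h$ of the admissible density $\rho_n$ advances, and the whole
excess $hq_n$ retreats. One step lasts a time $h^2$, and $q_n$ is the discrete
pressure. The proof rests on three observations.
\begin{itemize}
\item The law of state is exact at every step: $q_n(1-\rho_n)=0$.
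\item Cutting $u_n$ at height $1$ creates no total variation, and $B$ creates
none beyond a lower order term, because the flow does not increase distances.
This is the BV estimate.
\item Inserting $\rho_n\le1$ in \eqref{eq:scheme} gives both the bound on the
pressure and a discrete form of \eqref{eq:ineq}.
\end{itemize}

Several ingredients are borrowed. That the sign of the symmetric part of $DU$
makes the stiff part of the flux harmless in BV was discovered in \cite{MPS},
and our estimate is a discrete counterpart of that fact. Transporting a crowd
and then redistributing the excess mass is the prediction--correction strategy
of \cite{MRSV}, where the correction is a Wasserstein projection or a random
walk. Sending the increasing and decreasing parts of a flux in opposite
directions goes back to Engquist and Osher \cite{EO}. Total variation bounds and
discrete entropy inequalities are classical for monotone and kinetic schemes
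\cite{CM,Br,AN}. The unknown $u=\rho+hq$ is Minty's parametrization of a
monotone graph \cite{Mi}. For fluxes that are discontinuous in the unknown, see
\cite{BGMS}, and \cite{To} for a one-dimensional splitting scheme. Our
contribution is the recursion \eqref{eq:scheme}, which follows the flow of $U$
instead of a grid, and the short proof it allows.

\medskip
\textbf{Organization of the paper}. Section~\ref{sec:main} contains the complete
proof of the existence theorem. Section~\ref{sec:stiff} is not needed for it.
There we adapt the recursion to \eqref{eq:para} and recover the fact, also
proved in \cite{MPS}, that the solutions of \eqref{eq:para} converge along
subsequences to solutions of \eqref{eq:cont}--\eqref{eq:ineq}.

\section{Main results}\label{sec:main}

\subsection{Notations and preliminary results}

Our standing assumptions and notations are the following.
\begin{itemize}
\item $d\ge1$, $T>0$, $Q_T=[0,T]\times\R^d$, and $0<h\le1$.
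\item $U\in W^{2,\infty}(\R^d;\R^d)$, and the symmetric part $D^SU$ of $DU$
satisfies $D^SU\le-\alpha I_d$ for some $\alpha\ge0$. We only need $D^SU\le0$,
which implies $\nabla\cdot U\le0$.
\item $\rho^0\in BV(\R^d)$, $0\le\rho^0\le1$ and $\int\rho^0=1$.
\item $C$ denotes constants depending only on $d$ and on the bounds for $DU$ and
$D^2U$. Constants $C(T)$ may also depend on $T$.
\item $\nabla p\cdot U$ stands for the distribution
$\nabla\cdot(pU)-p\,\nabla\cdot U$.
\item $\TV(f)$ is the total variation of $f$ for the Euclidean norm. It is lower
semicontinuous in $L^1_{loc}$, it does not increase under convolution with a
probability density, and bounded subsets of $BV(\R^d)$ are relatively compact in
$L^1_{loc}$ (see \cite[Chapter 3]{AFP}).
\item $X_s$ is the flow of $U$, with Jacobian
$J_s=\det DX_s=\exp\int_0^s(\nabla\cdot U)\circ X_\sigma\,d\sigma$.
\end{itemize}
The forward and backward steps are
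\[
Pf=J_{-h}\,(f\circ X_{-h}),\qquad Bf=J_h\,(f\circ X_h).
\]
These linear operators are inverse to each other, and they preserve order and
integrals. By a change of variables,
\begin{equation}\label{eq:dual}
\int (Pf)\,\varphi=\int f\,(\varphi\circ X_h),\qquad
\int (Bf)\,\varphi=\int f\,(\varphi\circ X_{-h}).
\end{equation}
Applied to the constant function $1$, they give $P1=J_{-h}$ and $B1=J_h$, so
\begin{equation}\label{eq:P1}
B1\le1\le P1\le1+Ch,\qquad
\frac{P1-1}{h}\underset{h\to0}{\longrightarrow}-\nabla\cdot U
\quad\text{locally uniformly.}
\end{equation}

\begin{lemma}[Total variation of the elementary steps]\label{lm:TV}
Let $f\in BV(\R^d)$ be nonnegative. Then
\begin{equation}\label{eq:TVPB}
\TV(Bf)\le\TV(f)+Ch\|f\|_{L^1},\qquad
\TV(Pf)\le(1+Ch)\TV(f)+Ch\|f\|_{L^1}.
\end{equation}
If $a,b:\R_+\to\R_+$ are nondecreasing and piecewise $C^1$, with $a(u)+b(u)=u$,
then
\begin{equation}\label{eq:cut}
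\TV(a(f))+\TV(b(f))\le\TV(f).
\end{equation}
\end{lemma}

\begin{proof}
The four operations are continuous on $L^1$. By mollification and lower
semicontinuity, we may therefore take $f$ smooth. Then \eqref{eq:cut} follows
from $|\nabla a(f)|+|\nabla b(f)|=(a'+b')(f)\,|\nabla f|=|\nabla f|$. Next, the
product rule and the change of variables $y=X_s(x)$ give
\[
\TV\big(J_s\,(f\circ X_s)\big)\le\Lip(X_s)\,\TV(f)+\Lip(\log J_s)\,\|f\|_{L^1}.
\]
For $|s|\le1$ we have $\Lip(X_s)\le1+C|s|$, and $\Lip(\log J_s)\le C|s|$ because
$\nabla\cdot U$ is Lipschitz. Moreover $\Lip(X_h)\le1$, since $D^SU\le0$ implies
\[
\frac{d}{ds}|X_s(x)-X_s(y)|^2
=2\big(U(X_s(x))-U(X_s(y))\big)\cdot\big(X_s(x)-X_s(y)\big)\le0 .
\]
Taking $s=\pm h$ yields \eqref{eq:TVPB}.
\end{proof}

\subsection{BV estimates for the recursion}

Let $u_n=\rho_n+hq_n$ be defined by \eqref{eq:scheme}.

\begin{lemma}[Uniform estimates]\label{lm:est}
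For every $n$ we have $\int u_n=1$, $0\le\rho_n\le1$ and
$0\le q_n\le(P1)\rho_n$. For $nh^2\le T$, we have
$\TV(u_n)\le C(T)\|\rho^0\|_{BV}$.
\end{lemma}

\begin{proof}
The recursion preserves nonnegativity and mass. Since $\rho_n\le1$,
\begin{equation}\label{eq:key}
u_{n+1}\le1+h(P1-1)+hBq_n .
\end{equation}
If $u_n\le1+hP1$, as is the case for $n=0$, then $q_n\le P1$. Hence
$Bq_n\le BP1=1$, and \eqref{eq:key} gives $u_{n+1}\le1+hP1$. So $q_n\le P1$ for
all $n$. As $q_n$ vanishes where $\rho_n<1$, we get $q_n\le(P1)\rho_n$, and in
particular $\|q_n\|_{L^1}\le C$. Now \eqref{eq:TVPB} and \eqref{eq:cut} give
\begin{equation}\label{eq:step}
\begin{aligned}
\TV(u_{n+1})&\le(1-h)\TV(\rho_n)+h(1+Ch)\TV(\rho_n)+h\TV(q_n)+Ch^2\\
&\le(1+Ch^2)\TV(u_n)+Ch^2,
\end{aligned}
\end{equation}
and we iterate at most $T/h^2$ times.
\end{proof}

We write $(u_h,\rho_h,q_h)(t)=(u_n,\rho_n,q_n)$ for $nh^2\le t<(n+1)h^2$.

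\begin{corollary}[Continuity equation and law of state]\label{cor:conv}
Along a sequence $h\to0$, we have $\rho_h(t)\to\rho(t)$ in $L^1_{loc}(\R^d)$,
uniformly on $[0,T]$, and $q_h\overset{*}{\rightharpoonup}p$ in $L^\infty(Q_T)$.
The limit satisfies
\begin{equation}\label{eq:class}
\rho\in C([0,T],L^1_{loc}(\R^d)),\qquad\rho(0)=\rho^0,\qquad
\sup_{t\le T}\|\rho(t)\|_{BV}\le C(T)\|\rho^0\|_{BV},
\end{equation}
together with \eqref{eq:cont} and \eqref{eq:state}.
\end{corollary}

\begin{proof}
Extract weak-$*$ limits $\bar\rho$ and $p$ of $\rho_h$ and $q_h$. They take
values in $[0,1]$, by Lemma~\ref{lm:est} and \eqref{eq:P1}. For
$\varphi\in C_c^\infty(\R^d)$, set $D_s\varphi=(\varphi\circ X_s-\varphi)/s$,
which tends to $U\cdot\nabla\varphi$ in $L^1$ as $s\to0$. Since
$u_{n+1}-u_n=h(P\rho_n-\rho_n)+h(Bq_n-q_n)$, formula \eqref{eq:dual} gives
\begin{equation}\label{eq:weak}
\frac1{h^2}\int(u_{n+1}-u_n)\,\varphi
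=\int\big(\rho_n\,D_h\varphi-q_n\,D_{-h}\varphi\big).
\end{equation}
Summing over $n$, we find that whenever $t_h\to t$ in $[0,T]$,
\begin{equation}\label{eq:limit}
\int u_h(t_h)\,\varphi\longrightarrow
\int\rho^0\varphi+\int_0^t\!\!\int(\bar\rho-p)\,U\cdot\nabla\varphi .
\end{equation}
By Lemma~\ref{lm:est}, all the $u_h(t)$ lie in one compact subset of
$L^1_{loc}$, on which convergence in distributions is strong convergence. Hence
$u_h(t_h)$ converges in $L^1_{loc}$ to a function $\rho(t)$ determined by
\eqref{eq:limit}, and $\rho$ satisfies \eqref{eq:class}. The convergence is
uniform in time because $t_h\to t$ was arbitrary. As $|u_h-\rho_h|\le Ch$, the
same holds for $\rho_h$, and $\bar\rho=\rho$.

In $q_h(1-\rho_h)=0$, one factor converges weakly and the other strongly, so
$p(1-\rho)=0$. Therefore $\rho-p=\rho(1-p)$, and \eqref{eq:limit} is the weak
form of \eqref{eq:cont}.
\end{proof}

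\subsection{The inequality for the pressure}

\begin{lemma}[Pressure inequality]\label{lm:ineq}
The pair $(\rho,p)$ satisfies \eqref{eq:ineq} in the sense of distributions.
\end{lemma}

\begin{proof}
Where $\rho_{n+1}=1$ we have $u_{n+1}=1+hq_{n+1}$, and elsewhere $q_{n+1}=0$.
Thus \eqref{eq:key} gives
\[
q_{n+1}-Bq_n\le(P1-1)\,\one_{\{\rho_{n+1}=1\}} .
\]
Divide by $h$ and test against a nonnegative
$\psi\in C_c^\infty((0,T)\times\R^d)$. For small $h$, \eqref{eq:dual} yields
\begin{equation}\label{eq:tested}
\iint q_h\,\frac{\psi(t,x)-\psi(t+h^2,X_{-h}(x))}{h}
\le\iint\frac{P1-1}{h}\,\one_{\{\rho_h=1\}}\,\psi .
\end{equation}
The quotient on the left tends to $U\cdot\nabla\psi$ in $L^1(Q_T)$. Along a
subsequence $\rho_h\to\rho$ almost everywhere, so that
$\limsup\one_{\{\rho_h=1\}}\le\one_{\{\rho=1\}}$. By \eqref{eq:P1} and Fatou's
lemma,
\[
\iint p\,U\cdot\nabla\psi\le-\iint\one_{\{\rho=1\}}\,(\nabla\cdot U)\,\psi .
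\]
This says that $-\nabla\cdot(pU)+\one_{\{\rho=1\}}\nabla\cdot U\le0$, which is
\eqref{eq:ineq}.
\end{proof}

\subsection{Main theorem}

Corollary~\ref{cor:conv} and Lemma~\ref{lm:ineq} prove the theorem of
\cite{MPS}.

\begin{theorem}[Existence]\label{thm:main}
Let $U\in W^{2,\infty}(\R^d;\R^d)$ satisfy $D^SU\le-\alpha I_d$ with
$\alpha\ge0$, and let $\rho^0\in BV(\R^d)$ be a probability density with
$\rho^0\le1$. Then the system \eqref{eq:cont}--\eqref{eq:ineq} has a
distributional solution with $\rho(0)=\rho^0$ and
\[
\rho\in L^\infty([0,T],BV(\R^d))\cap C([0,T],L^1_{loc}(\R^d)),\qquad
p\in L^\infty(Q_T).
\]
\end{theorem}

\begin{remark}
The proof uses bounds on $DU$ and $D^2U$, but none on $U$ itself. This matters
when $\alpha>0$, since then $|U(x)-U(0)|\ge\alpha|x|$ and $U$ cannot be bounded.
In that case $\Lip(X_h)\le e^{-\alpha h}$, so we may add
$(1-e^{-\alpha h})\,h\,\TV(q_n)$ to the left-hand side of \eqref{eq:step}.
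Summing over $n$ and using lower semicontinuity, we obtain
$\alpha\int_0^T\TV(p(t))\,dt\le C(T)\|\rho^0\|_{BV}$, which is the bound on the
pressure found in \cite{MPS}.
\end{remark}

\section{The stiff limit}\label{sec:stiff}

\subsection{The recursion for finite $k$}

Let $k>0$ and $0<\eps\le1$. By a solution of \eqref{eq:para} we mean a
distributional solution in $C([0,T],L^1_{loc}(\R^d))$ with values in $[0,1]$.
There is at most one. Indeed, by Duhamel's formula, the difference $z$ of two
solutions satisfies
\[
\|z(t)\|_{L^\infty}\le C(k+1)\|U\|_{L^\infty}
\int_0^t\frac{\|z(s)\|_{L^\infty}}{\sqrt{\eps(t-s)}}\,ds .
\]
So $z$ vanishes on a time interval whose length depends only on $k,\eps,U$, and
we iterate. Existence will be a by-product of the construction below.

We make two changes in \eqref{eq:scheme}. First, we split $u_n=\rho_n+hq_n$ by
requiring $(\rho_n,q_n)$ to lie on the monotone curve
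\[
\Gamma_k=\{(r,r^{k+1}):0\le r\le1\}\cup\{(1,q):q\ge1\}.
\]
This defines $\rho_n$ and $hq_n$ as nondecreasing, piecewise $C^1$ functions of
$u_n$. Second, we insert the heat kernel $G=e^{\eps h^2\Delta}$:
\begin{equation}\label{eq:schemek}
u_0=\rho^0,\qquad u_{n+1}=M\rho_n+hBq_n,\qquad M=\big((1-h)I+hP\big)\,G .
\end{equation}

\begin{lemma}[Estimates and compactness for finite $k$]\label{lm:k}
The estimates of Lemma~\ref{lm:est} hold for \eqref{eq:schemek}, with constants
independent of $k$ and $\eps$, and
\begin{equation}\label{eq:q}
0\le q_n-\rho_n^{k+1}\le Ch .
\end{equation}
Given any sequence of parameters $(h,k,\eps)$ with $h\to0$ and
$\eps\to\bar\eps$, a subsequence of $(\rho_h,q_h)$ converges as in
Corollary~\ref{cor:conv}. The limit $(\rho,p)$ takes values in $[0,1]^2$ and
satisfies \eqref{eq:class} and
\begin{equation}\label{eq:limitk}
\p_t\rho+\nabla\cdot((\rho-p)U)=\bar\eps\Delta\rho .
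\end{equation}
\end{lemma}

\begin{proof}
The operator $G$ preserves mass and the bounds $0\le\rho_n\le1$, and it does not
increase $\TV$. In particular \eqref{eq:key} still holds. Since
$(1,P1(x))\in\Gamma_k$, the bound $u_n\le1+hP1$ still implies $q_n\le P1$, so
both propagate as before. At each point, either $q_n=\rho_n^{k+1}$ or
$\rho_n=1\le q_n\le P1$. This gives $q_n\le(P1)\rho_n$ and \eqref{eq:q}, and
then \eqref{eq:step} follows from Lemma~\ref{lm:TV} as before.

In \eqref{eq:weak}, the function $D_h\varphi$ is now replaced by
\begin{equation}\label{eq:Mstar}
\frac{M^*\varphi-\varphi}{h^2}=\frac{G\varphi-\varphi}{h^2}+GD_h\varphi ,
\end{equation}
where $M^*$ is the adjoint of $M$. This tends to
$\bar\eps\Delta\varphi+U\cdot\nabla\varphi$ in $L^1$. Hence \eqref{eq:limit}
holds with the extra term $\bar\eps\int_0^t\!\int\bar\rho\,\Delta\varphi$, and
the compactness argument that follows it applies unchanged.
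\end{proof}

If $k$ and $\eps$ are fixed, \eqref{eq:q} gives $p=\rho^{k+1}$, and
\eqref{eq:limitk} becomes \eqref{eq:para}. So the recursion converges to the
unique solution $\rho_{k,\eps}$ of \eqref{eq:para}, which therefore satisfies
\eqref{eq:class} uniformly in $k$ and $\eps$.

\subsection{The limit $k\to+\infty$, $\eps\to0$}

\begin{theorem}[Stiff limit]\label{thm:stiff}
Under the assumptions of Theorem~\ref{thm:main}, let $k_j\to+\infty$ and
$\eps_j\to0$. Along a subsequence,
\[
\rho_{k_j,\eps_j}\to\rho\ \text{ in }C([0,T],L^1_{loc}(\R^d)),\qquad
(\rho_{k_j,\eps_j})^{k_j}\overset{*}{\rightharpoonup}p\ \text{ in }L^\infty(Q_T),
\]
where $(\rho,p)$ satisfies \eqref{eq:cont}--\eqref{eq:ineq} and
\eqref{eq:class}.
\end{theorem}

\begin{proof}
We drop the index $j$ from $k$, $\eps$ and $h$. For each $j$, choose $h\le1/j$
such that
\[
\sup_{t\le T}\|\rho_h(t)-\rho_{k,\eps}(t)\|_{L^1(\{|x|<j\})}\le\frac1{j(k+1)} .
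\]
By \eqref{eq:q} and the inequality $r^k(1-r)\le1/(k+1)$ on $[0,1]$,
\[
|q_h-\rho_{k,\eps}^k|\le Ch+(k+1)|\rho_h-\rho_{k,\eps}|+\frac1{k+1}
\longrightarrow0\quad\text{in }L^1_{loc}(Q_T).
\]
So $(\rho_{k,\eps},\rho_{k,\eps}^k)$ converges to the limit $(\rho,p)$ of
$(\rho_h,q_h)$ given by Lemma~\ref{lm:k}, with $\bar\eps=0$. Since
$0\le q_h(1-\rho_h)\le1/(k+1)$, we obtain \eqref{eq:state}, and
\eqref{eq:limitk} becomes \eqref{eq:cont}.

For \eqref{eq:ineq}, we repeat the proof of Lemma~\ref{lm:ineq}, cutting at the
level $c=1-k^{-1/2}$ instead of $1$. Set $\delta=c^{k+1}$, so that $c\to1$ and
$\delta\to0$, and let $r_n=(\rho_n-c)_+$ and $s_n=(q_n-\delta)_+$. Insert
$\rho_n\le c+r_n$ and $q_n\le\delta+s_n$ in \eqref{eq:schemek}. Since $B1\le1$
and $M1=1+h(P1-1)$, we get
\[
u_{n+1}-c-h\delta\le Mr_n+hBs_n+h(P1-1).
\]
Where $\rho_{n+1}>c$, the left-hand side equals $r_{n+1}+hs_{n+1}$. Elsewhere
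$r_{n+1}=s_{n+1}=0$. Hence
\[
(r_{n+1}-Mr_n)+h(s_{n+1}-Bs_n)\le h(P1-1)\,\one_{\{\rho_{n+1}>c\}} .
\]
Divide by $h^2$ and test against $\psi\ge0$. With $r_h$ and $s_h$ the piecewise
constant interpolations, we obtain
\[
\iint r_h\,\frac{\psi(t)-M^*\psi(t+h^2)}{h^2}
+\iint s_h\,\frac{\psi(t,x)-\psi(t+h^2,X_{-h}(x))}{h}
\le\iint\frac{P1-1}{h}\,\one_{\{\rho_h>c\}}\,\psi .
\]
The first term tends to $0$, because $0\le r_h\le1-c$ and the quotient is
bounded in $L^1(Q_T)$ by \eqref{eq:Mstar}. Next,
$s_h\overset{*}{\rightharpoonup}p$ because $|s_h-q_h|\le\delta$. Finally,
$\limsup\one_{\{\rho_h>c\}}\le\one_{\{\rho=1\}}$ almost everywhere along a
subsequence, because $c\to1$. Passing to the limit as in \eqref{eq:tested} gives
\eqref{eq:ineq}.
\end{proof}

\end{document}
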